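# Glass Threshold and Curie Point of the Ising Antiferromagnet with a Phantom Cross-link Network on Husimi Lattice

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Ising antiferromagnet on the Husimi lattice with a Phantom Cross-link Network (PCN) of net size $I$ is treated rigorously, with all of its frustrated loops kept. Earlier numerical iteration suggested that the network introduces a glassy portion while leaving the Curie temperature $T_C$ almost unchanged. We show that weak cross-links strictly lower $T_C$ for every $I\ge2$, and obtain the leading shift in closed form. For large $I$ we find a sharp threshold for glass order. Below it the shift of $T_C$ is exponentially small in $I$. Above it the shift is of order $1/I$, and the crystal forms out of a glass. When the junctions freeze completely, the shift has a universal coefficient and the equation of state is obtained exactly. The Gibbs entropy is always positive.

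**Introduction**

Recursive lattices of Bethe and Husimi type allow thermodynamics to be computed by iteration, and have long served as models of melting, supercooling and glass formation [1–3]. They owe this to an unrealistic property: removing one site disconnects the lattice. To get past it, Huang [4] placed a PCN, named after the rubber network theory [5], on the Husimi antiferromagnet. Iterating a single-site recursion, that work found no shift of the magnetic transition, a slightly lagged transition in the entropy, and a Kauzmann paradox, which it read as glass embedded in the crystal. It gave no criterion for the glass and no law for the lag.

Every cross-link closes a loop, so a single-site recursion cannot be exact. The closest rigorous results we know concern the loop-free Bethe lattice, where Chayes et al. [6] located the spin-glass transition and Carlson et al. [7] studied a ferromagnetic bias by bifurcation theory. Competing short loops have been studied on the Cayley tree [8], on random graphs [9] and on the triangular Husimi tree [10]. We borrow from [8,9] the use of partition functions with more than one open spin. With it we determine when the PCN produces a glass and how far it moves $T_C$, including when the Néel transition lies inside the glass phase.

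**Model and methods**

*Lattice.* Label the corners of each square $0,1,2,3$ cyclically, with $0$ the base. Each outer corner is the base of a square of the next generation, and the base of the root square is the origin $O$. The squares of generations $0,I,2I,\dots$, with $I\ge2$, are the linked units. In each, a uniformly random corner is the junction.

A junction is bonded to each of the $3^I$ descendant junctions of the next linked generation with probability $p=m/3^I$, and each such link has coupling $J_{ij}=\pm J_{pha}$ with equal probability. All choices are independent. This is how we make precise the randomly ferro- or antiferromagnetic network of [4]. The mean number $m$ of outward links is a parameter: $m=3$ mimics a tetrafunctional network, and $m=3^I$ links everything. The Hamiltonian is
$$\mathcal H=\sum_{\langle ij\rangle}S_iS_j-\sum_{\rm links}J_{ij}S_iS_j .$$

Reversing one sublattice gives spins $\sigma_i$ with ferromagnetic Husimi bonds and the same law for the links. We stop at generation $nI$, fix its squares in the Néel state $\sigma=+1$, and define
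$$M_n=\mathbb E\langle\sigma_O\rangle,\qquad q_n=\mathbb E\langle\sigma_O\rangle^2,\qquad T_C=\sup\{T:M_n\not\to0\},$$
where $\mathbb E$ is the disorder average. As in [6], a glass has $M_n\to0$ and $q_n$ bounded away from zero.

*One square.* Let $\beta=1/T$, and let $G_{zz'}$ be the zero-field correlation without links. Within a square $c_i=G_{0i}$ is given by $c_0=1$ and
$$c_1=c_3=\frac{\sinh4\beta}{\cosh4\beta+3},\qquad c_2=\frac{\cosh4\beta-1}{\cosh4\beta+3}=\langle\sigma_0\sigma_1\sigma_2\sigma_3\rangle .$$
Put $\alpha=2c_1+c_2$, $\kappa=2c_1^2+c_2^2$ and $\nu=(1+\kappa)/4$. The pure lattice orders when $\alpha=1$, at $T_0=4/\operatorname{arsinh}2\approx2.7708$. There $c_1=(3-\sqrt5)/2$, $c_2=\sqrt5-2$, $\kappa\approx0.3475$, and
$$\gamma=-d\alpha/dT=(6\sqrt5-10)/T_0^2\approx0.4450 .$$

Fields $h_i=\operatorname{artanh}x_i$ on the outer corners induce on the base a field $F$, with $|F|\le2\beta$ and
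$$\tanh F=\frac{c_1(x_1+x_3)+c_2x_2(1+x_1x_3)}{N(x)},\qquad N=1+c_1x_2(x_1+x_3)+c_2x_1x_3 .\tag{1}$$
For equal $x_i=x\ge0$ this is $f(x)=(\alpha x+c_2x^3)/(1+\alpha x^2)\le\alpha x$.

In a ferromagnet with arbitrary fields $g$, the covariance of two spins is nonnegative and at most their zero-field correlation [11]. Hence
$$0\le\partial_{g_{z'}}\operatorname{artanh}\langle\sigma_z\rangle\le G_{zz'},\qquad\text{in particular}\quad 0\le\partial_iF\le c_i .\tag{2}$$
Indeed, this derivative does not depend on $g_z$, which can be tuned to make $\langle\sigma_z\rangle=0$. We also use the Efron–Stein inequality [12]: the variance of a function of independent variables is at most the sum of its mean conditional variances in each variable.

*Exact recursion.* The branch above a site touches the rest of the system through two spins only: that site, $\sigma$, and the junction of the preceding linked unit, $\omega$. Its partial partition function (PPF) is therefore
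$$Z(\sigma,\omega)\propto e^{v\omega}(1+x^\omega\sigma),\qquad x^\pm=\tanh h^\pm,\qquad h^\pm=A\pm U .$$
An ordinary square combines three independent PPFs by
$$h^\pm=F(h_1^\pm,h_2^\pm,h_3^\pm),\qquad v=v_1+v_2+v_3+\tfrac12\ln\frac{N(x^+)}{N(x^-)} .\tag{3}$$
A linked unit with junction $j$ and inward link $L\in\{0,\pm\beta J_{pha}\}$ gives, with $V=v_1+v_2+v_3$ and $\sigma_4=\sigma_0$,
$$Z(\sigma_0,\omega)\propto\sum_{\sigma_1,\sigma_2,\sigma_3}e^{\beta\sum_{i=0}^3\sigma_i\sigma_{i+1}+(V+L\omega)\sigma_j}\prod_{i=1}^3(1+x_i^{\sigma_j}\sigma_i).\tag{4}$$

The base of a linked unit has level $0$, and each ordinary square raises the level by one, up to the top level $I-1$. One such cycle is a period. The first period starts from $x^\pm=1$, $v=L$. We write $A_n$ and $V_n$ for the top-level variables of period $n$, and $\mu_n=\mathbb EA_n$. Feeding them into (4) with $L=0$ gives $\langle\sigma_O\rangle$.

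There are two symmetries. Both steps commute with the global flip $(A,U,v)\to(-A,U,-v)$. The law of a PPF is invariant under $(A,U,v)\to(A,-U,-v)$, because the link signs are symmetric.

*Large net size.* When $I\to\infty$, the parameters $m$ and $J_{pha}$ may depend on $I$, with $J_{pha}$ bounded. We consider temperatures with $\alpha^I\le K$ for a large fixed $K$, and call $1/K\le\alpha^I\le K$ the *window*. Constants $C,c>0$ and terms $o(1)$ are uniform in $n$ and $T$, and $\|\cdot\|$ is the $L^2$ norm over the disorder.

With $\rho=0.6$ we have $\kappa\le\rho^2$ for large $I$. Iterating $f(x)\le x(1+C/I-cx^2)$, and applying Efron–Stein to (3), we obtain
$$|h^\pm_{I-1}|\le\eta:=CI^{-1/2},\qquad \operatorname{Var}h^\pm_k\le C\rho^{2k}\quad(k\ge1),\tag{5}$$
where the subscript is the level. If $\alpha\ge1$, then $f(x)\ge x/(1+x^2)$ gives $\mu_1\ge cI^{-1/2}$.

Define a *reference block* without links. Each of its outermost squares has a field $\mu$ on its outer corners, and an independent copy of a symmetric field $Y$ on a random corner. Let $\psi_k(\mu)$ be the mean field at level $k$. It is odd, and $0\le\psi_k'\le\alpha^{k+1}$. By (5), replacing $h_i^\pm$ by $\mu_n$ in (4) costs $O(\rho^I)$ in $L^1$, and by (2) this error grows by at most a factor $K$. Thus in period $n+1$
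$$\mathbb Eh_k^\pm=\psi_k(\mu_n)+O(\rho^I),\qquad Y=V_n+L .\tag{6}$$
Write $\psi_k'=\alpha^{k+1}\theta_k$.

**Lemma 1.** In the window, for $|\mu|\le\eta$ and $1\le k\le l<I$:

(a) $0\le\theta_k-\theta_l\le C(\rho^{2k}+l\mu^2)$.

(b) $\theta_l\ge c_*e^{-Cl\mu^2}$ with $c_*>0$ absolute, and $\theta_l\ge1-C(\mathbb EY^2+l\mu^2)$.

(c) $\theta_l\le1-c\,\mathbb E\tanh^2Y+o(1)$.

*Proof.* By the chain rule, $\theta_l$ is a weighted average over paths of expected products of factors $\partial_iF/c_i\in[0,1]$. Each factor is an even function of the incoming fields $h$ and equals $1$ at $h=0$. It is therefore at least $1-C|h|^2$, and at least $e^{-C|h|^2}$ for fields bounded by $2\beta$. Moreover $\mathbb Eh_k^2\le C\rho^{2k}\min(1,\mathbb EY^2)+C\mu^2$ for $k\ge1$, and $\mathbb Eh_0^2\le C(\mathbb EY^2+\mu^2)$. This gives (a) and the second part of (b).

For the first part of (b), keep the paths that enter their first two squares at corner $1$, and the event that the first junction is at corner $3$. These two factors are then bounded below, and Jensen's inequality handles the rest.

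For (c), if the path enters at the junction $i$, its first factor at $\mu=0$ is $(1-y^2)/(1-c_i^2y^2)$ with $y=\tanh Y$. ∎

Define the transmission of a frozen layer by
$$\theta=\lim_{k\to\infty}\theta_k(0)\qquad\text{at }T=T_0,\ Y=\pm\infty .$$
Each $\theta_k(0)$ is a finite sum, the convergence is geometric, and $\theta>0$. A pinned corner $j$ leaves a transmission $\sum_{i=1}^3(c_i-c_jG_{ij})/(1-c_j^2)=(1-c_j)/(1+c_j)$, and a pinned base leaves none. Averaging over $j$ gives $\theta<0.3782$.

**Results and discussion**

The first result holds for every net size.

**Theorem 1.** Fix $I\ge2$ and $0<m\le3^I$. As $J_{pha}\to0$,
$$T_0-T_C=\frac{B_I+o(1)}{6\sqrt5-10}\,\frac{mJ_{pha}^2}{I\,3^I},\qquad B_I=1-\nu-\nu(c_1+\kappa)\kappa^{I-1},$$
with the constants taken at $T_0$. Here $B_I\approx0.6631-0.2458\,\kappa^{I-1}$ is positive.

For links of finite strength, the behavior is governed by
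$$\lambda(T)=\chi\Lambda,\qquad \Lambda=m\tanh^2(J_{pha}/T),\qquad \chi=1+\frac{2\kappa\nu^2}{3-\kappa^2}.$$
The condition $\Lambda=1$ is the Bethe criterion of [6]. The factor $\chi$ accounts for the coupling of different junctions through the Husimi bonds. The limits below are taken as $I\to\infty$, and the conclusions hold for all large $I$.

**Theorem 2.** Fix $T>T_0$. If $\limsup\lambda(T)<1$, then $q_n\to0$. If $\liminf\lambda(T)>1$, then $M_n\to0$ and $\inf_nq_n\ge c$.

**Theorem 3.**

(a) If $\limsup\lambda(T_0)<1$, then $|T_C-T_0|\le e^{-cI}$.

(b) If $\liminf\lambda(T_0)>1$, then $c/I\le T_0-T_C\le C/I$. Throughout the window, on both sides of $T_C$, one has $q_n\ge c$ and $M_n=O(I^{-1/2})$.

(c) If $\lambda(T_0)\to\infty$, then
$$I\,(T_0-T_C)\to\gamma^{-1}\ln(1/\theta)>2.18 .$$
At $T=T_0-t/(\gamma I)$ with fixed $t>\ln(1/\theta)$, both the upper and lower limits in $n$ of $\sqrt I\,M_n$ converge to
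$$\nu\left[\frac{t\,(e^{2t}-\theta^{-2})}{(3-\sqrt5)(e^{2t}-1)}\right]^{1/2},\qquad\nu=\frac{17-7\sqrt5}4 .$$

Table 1: Effect of the PCN on the Curie point.

| Regime | Glass above $T_0$ | $T_0-T_C$ |
|---|---|---|
| any $I$, weak links | no | $\propto mJ_{pha}^2/(I3^I)$ |
| large $I$, $\lambda(T_0)<1$ | no | exponentially small |
| large $I$, $\lambda(T_0)>1$ | yes | of order $1/I$ |
| large $I$, $\lambda(T_0)\to\infty$ | yes | $\ln(1/\theta)/(\gamma I)$ |

Table 1 reconciles the two observations of [4]. Without glass the Curie point barely moves, while a glassy network causes a much larger lag. The threshold is $J_{pha}\approx1.79$ for $m=3$, and $m\approx8.1$ for $J_{pha}=1$. The fully linked network with fixed $J_{pha}$ falls under (c), where the leading shift does not depend on $J_{pha}$.

The glass involves no entropy crisis of the Gibbs state. A free spin that is not a junction feels a field of at most $4$, so its entropy given all other spins has a positive lower bound at each $T>0$. By the chain rule, the entropy per such spin has the same bound. The negative values in [4] therefore cannot be Gibbs entropies.

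*Weak cross-links: proof of Theorem 1.* Constants may depend here on $I$ and $m$. Let $\tau=\tanh(J_{pha}/T_0)$ and $x^\pm=a\pm u$, so that $u,v=O(\tau)$. The map of one period is smooth and odd in $(a,v)$. Denoting outputs by primes and the link-free map by $f_I$,
$$|v'|\le C\tau\sum(|a|+|v|),\qquad |a'-f_I(a)|\le C\sum(|v|+\tau|a|),\tag{7}$$
with sums over the inputs. This contracts in a weighted supremum norm when $\alpha^I\le1-C\tau$. We may thus assume $T-T_0=O(\tau)$. Since the iterates of $f$ at $T_0$ tend to zero, $\limsup_n\sup|a|\to0$ as $\tau\to0$.

Choose a period, independent of $\tau$, after which $|a|$ stays below a small constant. In that period $a$ is within $O(\tau)$ of a positive number. With $\bar a=\mathbb Ea$, we then have
$$\bar a>0,\qquad\|v\|\le K_1\tau\bar a,\qquad\|a-\bar a\|\le K_2\tau\bar a .\tag{8}$$
By (7) and Efron–Stein, $\bar a'\ge0.9\bar a$, $\|v'\|\le C\tau\bar a$, and $\|a'-\bar a'\|\le\frac12\|a-\bar a\|+C(K_1+1)\tau\bar a$. So (8) persists if $K_1$ and then $K_2$ are chosen large. In particular $M_n$ is comparable to $\bar a_n$.

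Expand each step to second order in $(a-\bar a,u,v,L)$. By symmetry $\mathbb Eu=\mathbb Ev=\mathbb Eau=0$. By (8) and oddness, the terms dropped from $\bar a'$ below are $o(\tau^2)\bar a$ for large $n$. Put $P=\mathbb Eu^2$, $Q=\mathbb Euv/\bar a$ and $\varepsilon=p\tau^2$; these are needed up to $o(\tau^2)$.

For an ordinary square, the leading terms are $u'=\sum c_iu_i$ and $v'=\sum v_i+\sum_{i\ne l}G_{il}u_ia_l$, with $i,l\in\{1,2,3\}$. Since $\sum_{i\ne l}c_iG_{il}=1-\kappa$, equations (1) and (3) give
$$\bar a'=f(\bar a)-(1-\kappa)P\bar a,\qquad P'=\kappa P,\qquad Q'=Q+(1-\kappa)P .$$

For a linked unit, let brackets denote averages without its own link. To the required order,
$$u'=c_j\tanh L,\qquad v'=\langle\sigma_j\rangle\tanh L,\qquad a'=\langle\sigma_0\rangle-c_j\langle\sigma_j\rangle\tanh^2L,$$
with $\langle\sigma_j\rangle=(2-c_j)\bar a$. In $\langle\sigma_0\rangle$, the coefficient of $u_iv_i$ is $c_i-c_jG_{ij}$. The coefficient of $\bar au_i^2$ is $G_{ij}^2-G_{ij}\sum_{l\ne i}\langle\sigma_0\sigma_i\sigma_j\sigma_l\rangle$, evaluated at zero field. Summing over $i$ and averaging over $j$ gives
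$$P'=\nu\varepsilon,\qquad Q'=(1-\nu)\varepsilon,$$
$$\bar a'=f(\bar a)+\bar a\left[\nu Q+\left(3\nu-1-\tfrac12(c_2-\kappa)\right)P-(1-\nu)\varepsilon\right].$$

Thus $P+Q=\varepsilon$ at every level, and $P=\nu\varepsilon\kappa^{I-1}$ at the top. Adding the losses over a period, and using $1-c_2=2c_1$,
$$\bar a_{n+1}=f^{\circ I}(\bar a_n)-(B_I+o(1))\,\varepsilon\,\bar a_n .$$
Since $f(x)\le\alpha x$ and $f(x)=\alpha x+O(x^3)$, the threshold is $\alpha^I=1+(B_I+o(1))\varepsilon$. This proves the theorem. ∎

*The network field.* From now on $I\to\infty$. Passing to subsequences, we may assume that $\Lambda$, at $T_0$ or at the fixed temperature, is bounded or tends to infinity.

**Lemma 2.** If $\Lambda$ is bounded, then
$$\|A_{n+1}\|\le\alpha^I\|A_n\|+CI\rho^I(\|A_n\|+\|V_n\|),$$
$$\|V_{n+1}\|\le(\sqrt\lambda+o(1))\|V_n\|+C\|A_n\| .$$

*Proof.* The three branches that produce $V_{n+1}$ contain $3^I$ linked units. Unit $i$ has odd inputs $o_i=(A_1,A_2,A_3,V)$ and even inputs $e_i=(U_1,U_2,U_3,L)$. These are independent between units, and $\|e_i\|\le C\rho^I$.

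For a site $z$, let $H_z^\omega=\operatorname{artanh}\langle\sigma_z\rangle$ in its branch, given $\omega$. The global flip gives $H_z^-(o,e)=-H_z^+(-o,e)$, and hence
$$\tfrac12(H_z^++H_z^-)=H_z^+(o,0)+R_z,\qquad|R_z|\le\sum_{i,l}w_{il}|o_i||e_l| ,$$
where $w_{il}$ is a deterministic bound on the mixed derivative. We may take $\sum_lw_{il}\le C(1+d_i)G_i$. Here $d_i$ counts the squares between $z$ and unit $i$, and $G_i$ is the product of their correlations at the lowest allowed temperature. Indeed, the second derivative can fall on any square of this path, and by (2) the total sensitivity of any cavity field to all the $e_l$ is bounded. At $e=0$ the branch is a ferromagnet, so (2) applies to $H_z^+(o,0)$.

Let $z$ be the top site. The fields $A$ contribute at most $\alpha^I\|A_n\|$ to $\|H_z^+(o,0)\|$. The symmetric fields $V$ contribute at most $C\rho^I\|V_n\|$, by Efron–Stein. The terms of $R_z$ with $i\ne l$ have norm at most $CI\|o\|\|e\|$. The terms with $i=l$ are independent, with total mean at most $CI\|o\|\|e\|$ and standard deviation at most $CI\rho^I\|o\|$. This proves the first inequality.

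Now let $z$ be a junction. Then $\sum_i(1+d_i)G_i\le C$. Since $|U|\le\eta$ and $L$ is independent of $o$, we get $\|R_z\|=o(1)\|o\|$. Efron–Stein also gives
$$\|H_z^+(o,0)\|\le\Big(\mathbb E\sum_lG_{zj_l}^2\Big)^{1/2}\|V_n\|+C\|A_n\| .$$
To average the sum over junctions $z$, note that the ordered pairs of units whose paths merge at level $k+1$ contribute $2\kappa\cdot\kappa^{2k}\nu^2$ per $3^{k+1}$ units. The average therefore increases with $I$ to
$$1+\nu^2\sum_{k\ge0}\frac{2\kappa}3\Big(\frac{\kappa^2}3\Big)^k=\chi .$$

Finally, $V_{n+1}$ is odd under reversal of all link signs. Reversing $L_i$ alone decreases it by exactly
$$\sum_{\omega=\pm}\operatorname{artanh}(\tanh L_i\,\tanh H_{j_i}^\omega),\tag{9}$$
with $H_{j_i}^\omega$ computed at $L_i=0$. This is at most $|\tanh L_i|\,|H_{j_i}^++H_{j_i}^-|$ in modulus. Efron–Stein over the signs gives the second inequality. ∎

**Lemma 3.** At a fixed $T>T_0$ or in the window, the top-level field $v$ of every period satisfies the following.

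(a) If $\Lambda\to\infty$, then $\sup_y\mathbb P(|v-y|\le R)\le C(1+R)\Lambda^{-1/2}$.

(b) If $\liminf\lambda>1$, then $\inf_y\mathbb E\tanh^2(v+y)\ge c$.

*Proof.* (a) We use Erdős's antichain argument [13]. Always $|H_{j_i}^\omega-V_i|\le C$. Call a unit active if its link is present and $|V_i|\ge C+1$; in the first period every unit with a link is active. By (9), switching the sign of $L_iV_i$ from $-$ to $+$ in an active unit raises $v$ by at least $\tau=\tanh\beta J_{pha}$.

Given $N$ active units, the sign patterns that put $v$ in a half-open interval of length $\tau$ form an antichain. By Sperner's theorem they have probability at most $N^{-1/2}$. If $\mathbb P(|V_n|\ge C+1)\ge\frac12$, then $N$ is binomial with mean at least $m/6$. This proves the bound for the next period, and the bound closes the induction.

(b) By (a) we may assume that $\Lambda$ is bounded. Let $\tilde H_i$ be the field at junction $i$ when all inputs except the $V$'s vanish, and put $W=\sum_i\operatorname{artanh}(\tanh L_i\tanh\tilde H_i)$. We have $\|H_{j_i}^\omega-\tilde H_i\|\le C(\eta+\|L\|)$. So (9) and Efron–Stein give $\|V_{n+1}-W\|=o(1)$.

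Let $g(y)$ be $y$ truncated to $[-\delta,\delta]$, and let $E_n=\mathbb Eg(V_n)^2$. A sum $S$ of independent symmetric variables $X_i$ satisfies
$$\mathbb Eg(S)^2\ge\min\Big\{\epsilon^3\delta^2/2,\ (1-\epsilon)^4\sum_i\mathbb Eg(X_i)^2\Big\}.\tag{10}$$
Indeed, if the left side is below the first entry, then $|S-X_i|\le\epsilon\delta$ with probability at least $1-\epsilon$. For $X_i>0$, the part of $g(S)$ odd in $X_i$ is nonnegative, and on that event it is at least $(1-\epsilon)g(X_i)$. Thus $\mathbb Eg(S)g(X_i)\ge(1-\epsilon)^2\mathbb Eg(X_i)^2$, and Bessel's inequality gives (10). In particular $E_1\ge c$.

The same argument applies to $\tilde H_i$, which is increasing in each $V_l$. Keep finitely many units $l$ near $i$, carrying all but a fraction $\epsilon$ of $\chi$. Take $\delta$ so small that $\partial\tilde H_i/\partial V_l\ge(1-\epsilon)G_{j_ij_l}$ whenever the fields along the path are $O(\delta)$. By (2), the fields due to the other $V$'s tend to zero in probability as $E_n\to0$, uniformly in $I$.

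Bessel's inequality now shows that the average over $i$ of $\mathbb Eg(\tilde H_i)^2$ is at least $(1-\epsilon)^7\chi E_n$ when $E_n$ is below a small constant. It is always at least $E_n/2$, because $\tilde H_i-V_i$ is independent of the symmetric variable $V_i$.

Changing the inputs of one unit changes $\sum_ig(\tilde H_i)^2$ by at most $C$, so $3^{-I}\sum_ig(\tilde H_i)^2$ has variance $O(3^{-I})$. Apply (10) to $W$, conditionally on the $V$'s and the junction positions. For small $\epsilon$ and $\delta$ this yields
$$E_{n+1}\ge\min\{(1+c)E_n,\ c\}-o(1).$$
Hence $\inf_nE_n\ge c$. Since $V$ is a sum of three copies of $v$, and $\max|y\pm v|\ge|v|$, part (b) follows. ∎

*Loss of Néel order inside the glass.* Equation (6) can show only that $M_n$ is small. Proving that it vanishes is harder, since perturbations of $v$ need not decay in the glass. We follow the asymmetry of the law instead, using a two-norm inequality of Lasota–Yorke type [14] and the contraction of complex cones by positive matrices (compare [15]).

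Suppose that $\liminf\lambda(T_0)>1$. By Lemmas 1 and 3 there is $\bar\theta<1$ such that $\theta_k(\mu)\le\bar\theta+o(1)$ in the window, for $|\mu|\le\eta$ and every large fixed $k$. If $\lambda\to\infty$, then $|Y|\to\infty$ in probability, and any $\bar\theta>\theta$ will do. At $\mu=0$ these bounds also hold if, in the unit where the path starts, one of the three terms of $V$ is replaced by any real constant. This is because Lemma 3 is uniform in $y$, and by symmetry the sign of one pinned junction does not affect the mean slope.

**Lemma 4.** For large $I$, $M_n\to0$ in each of two cases: (i) $\alpha^I\le c$, for any network; (ii) $T$ is in the window, $\liminf\lambda(T_0)>1$, and $\alpha^I\bar\theta$ stays below a constant smaller than $1$.

*Proof. Step 1: a linear equation.* In both cases (6) gives $|\mu_{n+1}|\le(1-c)|\mu_n|+C\rho^I$. After finitely many periods we therefore have
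$$\mathbb E|x_k^\pm|\le C\rho^k\qquad(1\le k<I).\tag{11}$$

Let $\mathcal L$ be the law of a PPF, and let $\mathcal L^*$ be its image under $x=(x^+,x^-)\to-x$. By the two symmetries, the recursion maps $\mathcal L^*$ to $(\mathcal L')^*$. With $\mathcal S=\frac12(\mathcal L+\mathcal L^*)$ and $\mathcal D=\frac12(\mathcal L-\mathcal L^*)$,
$$\tfrac12(\mathcal L^{\otimes3}-\mathcal L^{*\otimes3})=\mathcal D\otimes(\mathcal S\otimes\mathcal S+\mathcal D\otimes\mathcal D)+\mathcal S\otimes\mathcal D\otimes\mathcal S+\mathcal S\otimes\mathcal S\otimes\mathcal D .$$
In each term the companion of $\mathcal D$ is a probability measure invariant under $x\to-x$.

So for $\phi(x,v)$ odd in $x$, we have $\mathcal D'(\phi)=\mathcal D(\mathcal Q\phi)$. Here $\mathcal Q\phi(z)$ is the sum over the three corners of the mean of $\phi(\text{output})$, when $z$ enters that corner and the other two carry *side inputs* drawn from the companion measure. For an ordinary square $\mathcal Q\phi$ is odd, and for a linked unit we take its odd part.

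Let $\mathcal T$ be the composition of these operators over one period, and let $\phi_k$ be the intermediate function at level $k$. Since $M_n=\mathcal D_n(\mathcal Qx^+)$ with $L=0$ in the last step, it suffices to show that products of the operators $\mathcal T$ tend to zero.

*Step 2: boundedness.* For $r\le3/2$, let $\Omega_r$ be the set of complex PPFs whose four nonzero entries have arguments in an interval of length less than $r$. On it $|x|:=\max|x^\pm|<1$. With real side inputs each step is a nonnegative linear map, and so preserves $\Omega_r$. For odd holomorphic $\phi$, put $[\phi]_r=\sup_{\Omega_r}|\phi|/|x|$. For small $\delta$,
$$|\phi|\le B|x|+\epsilon\ \text{ on }\Omega_r\quad\Longrightarrow\quad[\phi]_{r-4\delta}\le B+\epsilon/\delta .\tag{12}$$
This is immediate for $|x|\ge\delta$. Otherwise apply the Schwarz lemma on the disc of multiples of $x$ of size at most $\delta$, at fixed $v$; this disc lies in $\Omega_r$. In particular $[\mathcal Qx^+]_1$ is finite.

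In (1), $N$ is affine in the complex input and bounded below on $[-1,1]^3$. It is thus bounded away from zero on the unit disc, and the output is $c_ix+O(|y|)$ for side inputs $y$. Using (11), and (12) with $\delta\rho^{k/2}$ in place of $\delta$, the step from level $k\ge1$ multiplies the norm by at most $\alpha+C\rho^{k/2}/\delta$. The total loss in $r$ is $O(\delta)$.

The two remaining steps, through the linked unit and the square next to it, recover this loss. Their combined matrix has comparable entries within each column, since $\beta$ and $L$ are bounded. Let $\Sigma$ be the combination of the inputs with the largest coefficient from each column. Each output is $c\Sigma$ plus a nonnegative combination of the inputs, and has modulus at most $|\Sigma|$. All outputs therefore stay at an angle at least $c\sin(r/2)$ from the edge of the sector farther from $\Sigma$. So $\Omega_r$ is mapped into $\Omega_{(1-c)r}$.

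Fixing $\delta$ small and using (12) once more,
$$[\mathcal T\phi]_1\le C\max(\alpha,\tfrac12)^I[\phi]_1 .$$
This proves case (i). In the window it also gives $[\phi_k]_{1/2}\le C[\phi]_1$ for all $k\ge1$.

*Step 3: first two-norm inequality.* Define
$$|\phi|_*=\sup_{v\in\mathbb R}\,(|\partial_{x^+}\phi|+|\partial_{x^-}\phi|)(0,v),$$
and normalize $[\phi]_1=1$. The three-lines theorem bounds these two derivatives by $|\phi|_*^{4\delta}$ on $|\operatorname{Im}v|\le\frac12-2\delta$. For any $\epsilon>0$, Taylor's formula then gives
$$|\phi|\le(\epsilon+C_\epsilon|\phi|_*)|x|+C|x|^3\quad\text{on }\Omega_{1-4\delta}.$$
The $l$ steps nearest the top have exponentially small side inputs, and $\sum_{i=1}^3c_i^3<\frac12$. They reduce the cubic term to $C2^{-l}+o(1)$. Apply (12) and Step 2 to the remaining steps, and choose $\epsilon$ small and $l$ large. This gives
$$[\mathcal T\phi]_1\le\tfrac14[\phi]_1+C|\phi|_* .\tag{13}$$

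*Step 4: second two-norm inequality.* Cauchy's estimates, (3) and (11) give $|\phi_k|_*\le\alpha|\phi_{k+1}|_*+C\rho^k[\phi]_1$. Consequently
$$|\phi_k|_*\le\alpha^{I-1-k}|\phi|_*+C\rho^k[\phi]_1 .$$

Fix $k$ large. We differentiate through the remaining finite cluster with respect to the input $x^s$, $s=\pm$, at $x=0$ and real $v$. The output has $\mathbb E|x|\le C\rho^k$. Replacing the $x$-gradient of $\phi_k$ at the output by its value at $x=0$ therefore costs $C\rho^k[\phi]_1$.

Next remove the links of the cluster. Up to a factor depending only on $\omega$, a link changes the weight by a relative amount $O(|L|)$, and only on the event $\sigma_j\ne\operatorname{sgn}V$. This event has probability $O(e^{-2|V|})$. The derivatives of $\ln Z$ thus change by at most $C_k\sum_i|L_i|e^{-2|V_i|}$. The mean of this is $o(1)$, uniformly in $v$: if $\Lambda$ is bounded then $\mathbb E|L|\to0$, and otherwise Lemma 3(a) applies. Setting the other top-level $x$'s to zero costs a further $o(1)$, by (5).

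The cluster is now a reference block at $\mu=0$. Its side fields are symmetric, so their random reversals have no effect. The derivative of the output $v$ is zero, and the derivatives of the outputs $h^\pm$ have a common value $D_s$.

We claim that $D_s\ge0$. If $x^s$ enters at corner $i$, then $\langle\sigma_i\mid\sigma_0,\sigma_j\rangle=a\sigma_0+b\sigma_j$ with $a,b\ge0$. With $\pi_\pm$ the probability that $\sigma_j=s$ given $\sigma_0=\pm s$,
$$2\,\partial_{x^s}h_0=\pi_+(b+a)-\pi_-(b-a)\ge0,$$
since $\pi_+\ge\pi_-$. The later factors are nonnegative by (2).

The sum over paths of $\mathbb E(D_++D_-)$ is the slope of the reference block, which is at most $\bar\theta+o(1)$. Therefore
$$|\mathcal T\phi|_*\le(\alpha^I\bar\theta+o(1))\,|\phi|_*+(C\rho^k+o(1))\,[\phi]_1 .\tag{14}$$
For large $k$ and then large $I$, the $2\times2$ matrix of (13) and (14) has spectral radius below $1$. This proves case (ii). ∎

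*Proof of Theorem 2.* Here $\alpha^I\to0$. Below the threshold, Lemma 2 gives $\|A_n\|+\|V_n\|\to0$. Since $\langle\sigma_O\rangle$ is odd and Lipschitz in these variables, $q_n\to0$. Above the threshold, Lemma 4(i) gives $M_n\to0$. With probability $\frac14$ the origin is a junction, and then $\langle\sigma_O\rangle=\tanh(V_n+O(\eta))$. Lemma 3(b) gives $q_n\ge c$. ∎

*Proof of Theorem 3.* The function $\lambda(T)$ is decreasing, and $\lambda(T)/\lambda(T_0)\to1$ in the window. Applying the argument for (6) to the root square gives $|M_n|\le C\eta$. It also gives $M_n\ge c\mu_n-C\rho^I$ in the window when $\mu_n>0$.

(a) The matrix in Lemma 2 has spectral radius below $1$ once $1-\alpha^I\ge CI\rho^I$. Hence $T_C\le T_0+C\rho^I$.

For the other bound, take $T=T_0-e^{-cI}$ with $c$ small, and suppose that $N$ is the first period with $\mu_N<\rho^{I/2}$. For $n<N$, (6) and Lemma 1(b) give $\mu_{n+1}\ge\frac12c_*\min(\mu_n,1/I)$. Going backwards, there is $c'>0$ such that $\mu_n\le\rho^{I/4}$ during the last $c'I$ periods before $N$. These periods exist because $\mu_1\ge cI^{-1/2}$.

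Lemma 2 now gives $\|V_{N-1}\|\le e^{-c''I}$, with $c''$ independent of the choice of $c$ in $T$. By Lemma 1(b),
$$\frac{\mu_N}{\mu_{N-1}}\ge\alpha^I\left(1-Ce^{-2c''I}-CI\rho^{I/2}\right)-C\rho^{I/2}\ge1,$$
a contradiction. So $M_n$ stays bounded away from zero.

(b) Lemma 4 gives $M_n\to0$ whenever $\alpha^I\le1+c$, which is the lower bound on $T_0-T_C$. If $\alpha^Ic_*=3$, then by (6) and Lemma 1(b), $\mu_n\ge1/I$ implies $\mu_{n+1}\ge1/I$. This is the upper bound. The bound on $q_n$ follows as in Theorem 2.

(c) At $T=T_0-t/(\gamma I)$ we have $\alpha^I\to e^t$. Lemma 4, with $\bar\theta$ close to $\theta$, gives $\liminf I(T_0-T_C)\ge\gamma^{-1}\ln(1/\theta)$.

Now let $t>\ln(1/\theta)$ and $l=\lceil\ln^2I\rceil$. By (5), (6) and Lemmas 1(a) and 3(a), the field at level $l$ equals $\theta\mu_n+o(I^{-1/2})$ in $L^1$. By (2), the remaining levels follow the deterministic iteration of $f$ to the same accuracy.

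In the variable $y=\sqrt I\,x$, this iteration is an Euler scheme over unit time for $\dot y=ty-by^3$, where $b=1-c_2=3-\sqrt5$. Thus $y_n=\sqrt I\,\mu_n$ satisfies, uniformly in $n$,
$$y_{n+1}=\frac{e^t\theta y_n}{\sqrt{1+b\,(e^{2t}-1)\,\theta^2y_n^2/t}}+o(1),\qquad c\le y_1\le C .$$
The limiting map is increasing and concave on $y>0$. All its positive orbits converge to the fixed point
$$y^2=\frac{t\,(e^{2t}-\theta^{-2})}{b\,(e^{2t}-1)} .$$
In the root square, a pinned corner $j$ gives the response $\sum_{i=1}^3(c_i-c_jG_{ij})=(1-c_j)^2$, whose average over $j$ is $\nu$. Hence $M_n=(\nu+o(1))\mu_n$. This proves the equation of state, and with it the matching bound on $T_C$. ∎

**Conclusion**

With its loops kept, the PCN on the Husimi lattice has a glass threshold at $m\chi\tanh^2(J_{pha}/T)=1$ for large net size. This threshold also separates an exponentially small shift of the Curie point from a shift of order $1/I$. Above it, frozen random moments persist across the Néel transition, which gives a precise meaning to the glass embedded in crystal proposed in [4]. For every net size, weak links lower $T_C$ by an explicit amount.

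Theorems 2 and 3 are asymptotic, and we have not estimated how large $I$ must be. The borderline case $\lambda\to1$, the exact coefficient of $1/I$ at finite $\lambda>1$, and networks with correlated link signs remain open.
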